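\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rks}{Remarks}

\begin{document}

\title[Base size on subsets]{A short proof of the base size formula for symmetric and alternating groups acting on subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The base size of a permutation group is the least number of points whose pointwise stabiliser is trivial. For $n\geq 2r$, del Valle and Roney-Dougal gave a formula for the common base size of $\Sym_n$ and $\Alt_{n+1}$ acting on $r$-element subsets. We give a short proof of their theorem which uses no outside results. One pigeonhole argument replaces both Halasi's reduction and the existence theorem for nearly-regular uniform hypergraphs, and the two groups are treated together.
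\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set. A list of points is a \emph{base} for $G$ if only the identity fixes all of them, and the \emph{base size} $b(G)$ is the length of a shortest base. Each element of $G$ is determined by its effect on a base, which is why short bases matter in computation~\cite{ser}.

For the primitive actions of the symmetric and alternating groups, Burness, Guralnick, and Saxl~\cite{bgs} dealt with the non-standard actions, and Morris and Spiga~\cite{ms} with the actions on partitions. Our subject is the remaining family. Put $[n]:=\{1,\dots,n\}$, and write $\Sym_{n,r}$ and $\Alt_{n,r}$ for $\Sym_n$ and $\Alt_n$ acting on the $r$-subsets of $[n]$. Halasi~\cite{hal} found $b(\Sym_{n,r})$ for $n\geq r^2$, and del Valle and Roney-Dougal~\cite[Theorem 1.1]{dvrd} settled all cases for both groups. To state their theorem, for positive integers $l$, $k$, and $r$ let
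\[
m_r(l,k):=\frac1k\left(lr-\sum_{i=1}^{k-1}i\binom li\right).
\]

\begin{thm}\label{main}
Let $n$ and $r$ be positive integers with $n\geq 2r$. Then $b(\Sym_{n,r})$ and $b(\Alt_{n+1,r})$ are both equal to the least positive integer $l$ for which some integer $k$ with $1\leq k\leq l+1$ satisfies
\begin{equation}\label{cond}
0\leq m_r(l,k)\leq\binom lk
\qquad\text{and}\qquad
\sum_{i=0}^{k-1}\binom li+m_r(l,k)\geq n.
\end{equation}
\end{thm}

The symmetric case has been found several times. As del Valle~\cite{dv2} points out, the same formula was obtained in 2013 by Fritzsche, K\"ulshammer, and Reiche~\cite[Lemma 3.3]{fkr}. A base for $\Sym_{n,r}$ is also the same thing as a \emph{separating system} of $r$-sets. In that language the problem goes back to R\'enyi, and Katona~\cite{kat} reduced it to a numerical one in 1966. Hosszu, Tapolcai, and Wiener~\cite{htw,wht} gave a short proof of a sharpened form of Katona's theorem, and this is the closest work to ours. Tan, Bar-Lev, Gabrys, Yakhini, and Siegel~\cite{tan} have recently characterised the minimum again, by a deterministic construction. A different formula, due to Mecenero and Spiga~\cite{mesp}, has a very short character theoretic proof~\cite{dv1}. It expresses the number of regular orbits on $l$-tuples as a signed sum, and leaves open when that sum vanishes.

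The difficulty in Theorem~\ref{main} is to construct the base. In~\cite{dvrd} this takes two stages. First, a theorem of Behrens et al.~\cite{beh} on degree sequences is used to produce a base of sets of size \emph{at most} $r$. Second, a theorem of Halasi~\cite{hal} converts this into a base of sets of size exactly $r$. A further argument then relates $\Alt_{n+1,r}$ to $\Sym_{n,r}$. The route through separating systems likewise has one result for balancing the sizes of the sets, and another for passing from size at most $r$ to size exactly $r$.

We replace both stages by Proposition~\ref{regular}, whose proof rests on one observation: if a family of sets has fewer members containing $j$ than its image under some bijection does, then some member containing $j$ of the image lies outside the family. A single minimisation then leads directly to sets of size exactly $r$. No uniform hypergraphs or auxiliary group action are needed. Moreover, the same construction and the same inequality serve for both groups.

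\begin{rks}
The two moves in the proof of Proposition~\ref{regular} are old. Adding a point to a set which is too small is the idea behind the reductions of Katona and Halasi. Moving an incidence from a vertex of high degree to one of low degree is the usual balancing step, see~\cite{htw,wht} and, more generally,~\cite{bry}. The passage to the dual hypergraph and the double count appear in~\cite{kat,dvrd}, and the description of bases for the alternating group in~\cite{dvrd}. Our contribution is the shorter argument in which the two moves become one step. The account above of~\cite{kat,htw,wht} is from memory, and we have not examined the proofs in~\cite{fkr,tan}. None of these works is used below.
\end{rks}

Section~\ref{hyp} describes bases in terms of hypergraphs and proves Proposition~\ref{regular}. Section~\ref{size} contains the proof of Theorem~\ref{main}, followed by an example and a corollary.

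\section{Bases and regular hypergraphs}\label{hyp}

From now on $n$, $r$, and $l$ are positive integers with $n\geq 2r$. A \emph{hypergraph} on $[l]$ is a set $H$ of subsets of $[l]$, called \emph{edges}. Thus edges are distinct, and one of them may be empty. The \emph{degree} $d(v)$ of $v\in[l]$ is the number of edges containing $v$, and $H$ is \emph{$r$-regular} if every degree is $r$. The \emph{weight} of $H$ is
\[
w(H):=\sum_{e\in H}|e|=\sum_{v\in[l]}d(v).
\]
Given a list $(B_1,\dots,B_l)$ of subsets of a set $X$, the \emph{neighbourhood} of $x\in X$ is $N(x):=\{v\in[l] : x\in B_v\}$.

\begin{lemma}\label{base}
Let $(G,X)$ be $(\Sym_{n,r},[n])$ or $(\Alt_{n+1,r},[n+1])$. A list of $r$-subsets of $X$ is a base for $G$ if and only if the points of $X$ have at least $n$ distinct neighbourhoods.
\end{lemma}

\begin{proof}
Partition $X$ into classes of points with equal neighbourhoods. A permutation of $X$ fixes each set in the list exactly when it preserves each class. This proves the claim for $\Sym_{n,r}$, so let $X=[n+1]$. If there are at least $n$ classes, then the only possible non-identity permutation preserving them is a transposition, which is odd. If there are fewer, then some class has at least three points or two classes have two points each. In that case a $3$-cycle or a product of two disjoint transpositions preserves every class.
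\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{regular}
If some hypergraph on $[l]$ has $n$ edges and weight at most $lr$, then some hypergraph on $[l]$ has $n$ edges and is $r$-regular.
\end{prop}

\begin{proof}
Among the hypergraphs on $[l]$ with $n$ edges and weight at most $lr$, choose $H$ to minimise the \emph{deficit} $\sum_v\max\{r-d(v),0\}$. The degrees sum to at most $lr$, so we are done unless $d(j)<r$ for some $j$. Given such a $j$, define a bijection $\sigma$ on the subsets of $[l]$ as follows.
\begin{itemize}
\item[(a)] If $w(H)<lr$, let $e^\sigma$ be the symmetric difference of $e$ and $\{j\}$.
\item[(b)] If $w(H)=lr$, pick $i$ with $d(i)>r$, and let $\sigma$ act as the transposition $(i\;j)$.
\end{itemize}
The number of edges of $H^\sigma$ containing $j$ is $n-d(j)$ in case (a) and $d(i)$ in case (b). Both numbers exceed $r$, and hence exceed $d(j)$. So there is an edge $e\in H$ with $j\in e^\sigma$ and $e^\sigma\notin H$.

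Replace $e$ by $e^\sigma$. Since $e^\sigma\neq e$, this adds $j$ to $e$, and in case (b) it also removes $i$. There are still $n$ edges, and the weight is still at most $lr$. The degree of $j$ rises by one. The only other degree to change is $d(i)$ in case (b), and it remains at least $r$. Thus the deficit falls, a contradiction.
\end{proof}

\section{Base size of $\Sym_{n,r}$ and $\Alt_{n+1,r}$}\label{size}

Call $l$ \emph{admissible} if \eqref{cond} holds for some $k$ with $1\leq k\leq l+1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(G,X)$ be either pair in Lemma~\ref{base}. The action is faithful and $G\neq1$, so $b(G)$ is a positive integer. It suffices to show that $G$ has a base of length $l$ if and only if $l$ is admissible.

Suppose that $l$ and $k$ satisfy \eqref{cond}. Take all subsets of $[l]$ of size less than $k$, together with any $\lfloor m_r(l,k)\rfloor$ subsets of size $k$. These are at least $n$ sets, of total size at most $lr$. Keep $n$ of them, and apply Proposition~\ref{regular} to get an $r$-regular hypergraph $\{e_1,\dots,e_n\}$ on $[l]$. For $v\in[l]$ put $B_v:=\{x\in[n] : v\in e_x\}$. Each $B_v$ is an $r$-subset of $X$, and $N(x)=e_x$ for $x\in[n]$. By Lemma~\ref{base}, $(B_1,\dots,B_l)$ is a base for $G$.

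Conversely, let $(B_1,\dots,B_l)$ be a base for $G$. By Lemma~\ref{base} there is a hypergraph $H$ on $[l]$ consisting of $n$ distinct neighbourhoods, and $w(H)\leq\sum_{x\in X}|N(x)|=lr$. For every positive integer $k$ we therefore have
\begin{equation}\label{count}
kn-lr\leq\sum_{e\in H}(k-|e|)\leq\sum_{i=0}^{k-1}(k-i)\binom li,
\end{equation}
because the right side is the sum of $k-|e|$ over all $e\subseteq[l]$ for which this term is positive. Adding $lr$ and dividing by $k$ gives the second condition in \eqref{cond}. Finally, $2r\leq n=|H|\leq 2^l$, so $lr\leq l2^{l-1}=\sum_{i=1}^li\binom li$. Hence there is a least $k\in[l]$ with $lr\leq\sum_{i=1}^ki\binom li$. For this $k$ we have $0<km_r(l,k)\leq k\binom lk$, which gives the first condition.
\end{proof}

The proof is constructive, since each replacement in Proposition~\ref{regular} lowers the deficit by one. The following example uses both kinds of replacement.

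\begin{ex}
Let $n=8$ and $r=3$. The least admissible $l$ is $4$, with $k=2$. Omitting braces from edges, we start with
\[
\emptyset,\ 1,\ 2,\ 3,\ 4,\ 12,\ 13,\ 14,
\]
which has degrees $(4,2,2,2)$ and weight $10$. Two steps of type (a), namely $3\mapsto23$ and $4\mapsto34$, give degrees $(4,3,3,2)$ and weight $12$. The step $12\mapsto24$ of type (b) then gives the $3$-regular hypergraph
\[
\emptyset,\ 1,\ 2,\ 23,\ 34,\ 24,\ 13,\ 14.
\]
Numbering the edges in this order shows that $(\{2,7,8\},\{3,4,6\},\{4,5,7\},\{5,6,8\})$ is a shortest base for both $\Sym_{8,3}$ and $\Alt_{9,3}$.
\end{ex}

Taking $k=2$ recovers Halasi's closed formula, in the wider range given in~\cite{dvrd}.

\begin{cor}
If $n\geq 2r$ and $n\geq(r^2+r)/2$, then
\[
b(\Sym_{n,r})=b(\Alt_{n+1,r})=\left\lceil\frac{2n-2}{r+1}\right\rceil.
\]
\end{cor}

\begin{proof}
By \eqref{count} with $k=2$, the length $l$ of any base satisfies $l(r+1)\geq 2n-2$. Now let $l=\lceil(2n-2)/(r+1)\rceil$. Then $l\geq1$ and $l\geq r-2/(r+1)$, so $l\geq r$. Hence $m_r(l,2)=l(r-1)/2$ lies between $0$ and $\binom l2$. Also $1+l+m_r(l,2)=1+l(r+1)/2\geq n$, so $l$ is admissible.
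\end{proof}

\end{document}
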